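# The Kulkarni limit set of a complex hyperbolic group: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cano, Liu and López state that the Kulkarni limit set of a discrete subgroup of $PU(1,n)$ is the union of the hyperplanes tangent to the ball at its limit points. For non-elementary groups they also state that the complement is the equicontinuity region, and that it is the largest domain of proper discontinuity. We give a short proof of the first two assertions for all discrete groups. The third is false for every $n\ge3$. We give counterexamples and determine exactly when it holds.

## 1. Introduction

Give $\mathbb C^{n+1}$ a Hermitian form with one negative and $n$ positive directions. The negative points of $\mathbb P=\mathbb P^n_{\mathbb C}$ form the complex hyperbolic ball, and the null points form its boundary. Let $\Gamma\subset PU(1,n)$ be discrete. Its Chen–Greenberg limit set $L$ is the set of accumulation points of an orbit in the ball. The group is *non-elementary* if $L$ is infinite. Put
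$$C=\bigcup_{p\in L}p^\perp,\qquad \Omega=\mathbb P\setminus C .$$
The set $C$ is closed and invariant.

A *cluster point* of $\Gamma K$ is a point each of whose neighbourhoods meets $\gamma K$ for infinitely many $\gamma\in\Gamma$. Kulkarni's limit set [K] is $\Lambda_{Kul}=L_0\cup L_1\cup L_2$, where:

- $L_0$ is the closure of the set of points with infinite stabilizer;
- $L_1$ is the closure of the set of cluster points of orbits of points outside $L_0$;
- $L_2$ is the closure of the set of cluster points of $\Gamma K$, for compact $K$ disjoint from $L_0\cup L_1$.

Its complement is $\Omega_{Kul}$. The equicontinuity region $Eq(\Gamma)$ consists of the points near which $\Gamma$ is a normal family. A *domain* will mean an open invariant set on which $\Gamma$ acts properly discontinuously.

### Previous results

The main theorem of Cano, Liu and López [CLL, Theorem 0.1] makes three assertions:

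- **(i)** $\Lambda_{Kul}=C$.
- **(ii)** If $\Gamma$ is non-elementary, then $\Omega_{Kul}=Eq(\Gamma)$.
- **(iii)** If $\Gamma$ is non-elementary, then $\Omega_{Kul}$ is the largest domain.

The case $n=2$ is due to Navarrete [N]. Cano and Seade [CS] proved $Eq(\Gamma)=\Omega$ in all dimensions. The argument in [CLL] is the only one I know for (i) and (iii) in general dimension. It builds a "control group" from Cartan maps, their extensions and their limits, and uses the ideal theory of compact semigroups.

Recently Cano, López-Flores, Seade and Shaw [CLSS1, CLSS2] described the limiting dynamics of divergent sequences on all flag manifolds. They give a criterion for a largest domain, conditional on a "recurrence seed". For other classes of groups, they show that a largest domain may exceed Kulkarni's or fail to exist.

### What is new

**The theorem of [CLL] cannot be proved as stated, because (iii) is false.** We prove (i) and (ii) in full, and (iii) in every case in which it is true.

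**Theorem A.** *For every discrete $\Gamma\subset PU(1,n)$, we have $\Lambda_{Kul}=C$ and $\Omega_{Kul}=Eq(\Gamma)=\Omega$.*

A *real 2-sphere* is the boundary of a totally real, totally geodesic 3-dimensional subspace of the ball.

**Theorem B.** *Let $\Gamma$ be non-elementary.*

1. *$\Omega$ is the largest domain, except possibly when $n\geq3$ and $L$ is a proper subset of a real 2-sphere.*
2. *If $n\ge3$, $\Gamma\subset SO_0(1,3)$ and $L\ne S^2$, then $\Omega$ is not a maximal domain, and no largest domain exists.*

Proposition 8 decides all the cases left open by B(1). To my knowledge, Theorem B, Proposition 8 and the proof of Theorem A are new.

The proof of Theorem A occupies Sections 3–5 and uses no control group or semigroup theory. When $|L|\ge2$, it shows that a point of $C\setminus\Lambda_{Kul}$ would give a continuous injection $S^2\to\mathbb R^2$.

No result of [CLL] is assumed. Lemma 1 is a version of their "lambda lemma" and is reproved here. The passage between tangent lines in Section 4 also appears in [CLL]. The additional point is to keep track of the parity of the number of passages.

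### Standard facts used

Besides the Cartan decomposition, Theorem A uses three classical facts.

- **(F1)** If $\Gamma$ is non-elementary, the pairs of fixed points of its loxodromic elements are dense in $L\times L$ [T].
- **(F2)** There is no continuous injection $S^2\to\mathbb R^2$ (Borsuk–Ulam).
- **(F3)** A group acting properly discontinuously by isometries on a Euclidean space acts cocompactly on some invariant affine subspace (Bieberbach; see [R, §5.4]). This is needed only when $|L|=1$.

## 2. A counterexample to (iii)

Let $n\ge3$ and write $\mathbb C^{n+1}=(\mathbb R^{1,3}\otimes\mathbb C)\oplus\mathbb C^{n-3}$. Let $SO_0(1,3)$ act trivially on the second summand, and let $S^2$ be the sphere of null lines of $\mathbb R^{1,3}$. Take a non-elementary discrete $\Gamma\subset SO_0(1,3)$ with $L\neq S^2$, for instance a Schottky group. It acts properly discontinuously on $S^2\setminus L$.

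Let $D\subset\mathbb P$ be the open set of points $x=[a+ib:\xi]$ for which $a,b\in\mathbb R^{1,3}$ span a positive definite plane. Multiplying $a+ib$ by $c\in\mathbb C^*$ changes the basis $(a,b)$ by a matrix of determinant $|c|^2$. So the *oriented* plane depends only on $x$.

The orthogonal complement of this plane in $\mathbb R^{1,3}$ contains exactly two null lines. Name them $r_+(x)$ and $r_-(x)$ so that
$$\det(a,b,r_+,r_-)>0$$
for future-pointing representatives. The maps $r_\pm:D\to S^2$ are continuous and equivariant. Hence
$$U_\pm=\{x\in D: r_\pm(x)\notin L\}$$
are domains, since each maps continuously and equivariantly to $S^2\setminus L$.

Choose $p\in L$ and $r\in S^2\setminus L$. Let $a,b$ be a basis of the orthogonal complement of $p$ and $r$ in $\mathbb R^{1,3}$, ordered so that $x=[a+ib:0]$ has $r_+(x)=r$. Then
$$x\in U_+\cap p^\perp .$$
Thus the domain $U_+$ is not contained in $\Omega$, and (i) and (iii) cannot both hold. (For another use of orientations to produce domains, see [ST].)

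The step that fails in [CLL, §5] is the claim that the identity is a Cartan map at every $p\in L$. That would prevent any domain from meeting $p^\perp$. The same step is used there to prove (i), so (i) also needs a new argument.

## 3. Contracting sequences and the easy inclusion

### The dynamical relation

Following Frances [F], write $x\sim y$ if $x_m\to x$ and $\gamma_mx_m\to y$ for some points $x_m$ and distinct $\gamma_m\in\Gamma$. This relation is closed and symmetric, and $x\sim y$ implies $x\sim\gamma y$ for all $\gamma\in\Gamma$. An open invariant set is a domain exactly when no two of its points, equal or not, are related. Put
$$N=\{x:x\sim x\},\qquad B=L_0\cup L_1 .$$
Both sets are closed and invariant, and $B$ contains the cluster points of every orbit.

If $\gamma_mz\to y$ with distinct $\gamma_m$, then $y\sim z$, so $y\sim\gamma_mz$ for all $m$, so $y\sim y$. Hence $B\subset N$. Also, by definition,
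$$L_2=\overline{\{y: y\sim x\text{ for some }x\notin B\}} .$$
So a point outside $\Lambda_{Kul}$ lies outside $B$ and is related only to points of $B$. Therefore
$$x\notin\Lambda_{Kul}\ \Longrightarrow\ x\notin N,\text{ and every point related to }x\text{ lies in }N. \tag{1}$$

### Contracting sequences

A null point $p$ is the only non-positive point of $p^\perp$. A *tangent line at $p$* is a complex projective line $\ell$ with $p\in\ell\subset p^\perp$. We call $p$ its *base*.

Use coordinates $(s,w,t)\in\mathbb C\times\mathbb C^{n-1}\times\mathbb C$ in which the form is $2\operatorname{Re}(s\bar t)+|w|^2$. Put $e_+=[1:0:0]$, $e_-=[0:0:1]$ and $\delta(\lambda)=\operatorname{diag}(\lambda,I,\lambda^{-1})$. For $w\ne0$, let $\ell_\pm(w)$ be the line through $e_\pm$ and $[0:w:0]$. These are all the tangent lines at $e_\pm$.

Call a sequence *contracting* if
$$\gamma_m=g_m\,\delta(\lambda_m)\,h_m,\qquad \lambda_m\to+\infty,\quad g_m\to g,\quad h_m\to h\ \text{ in }PU(1,n).$$
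Its *source* is $p=h^{-1}e_-$ and its *sink* is $q=ge_+$. The formula
$$\varphi\big(h^{-1}\ell_-(w)\big)=g\,\ell_+(w)$$
defines a homeomorphism from the tangent lines at $p$ to those at $q$.

**Lemma 1.** *A contracting sequence has the following properties.*

(a) *$\gamma_m\to q$ locally uniformly off $p^\perp$, and $\gamma_m^{-1}\to p$ locally uniformly off $q^\perp$.*

(b) *Let $\ell$ be a tangent line at $p$ and $x\in\ell\setminus\{p\}$. If $x_m\to x$, then all subsequential limits of $\gamma_mx_m$ lie on $\varphi(\ell)$. Every point of $\varphi(\ell)$ equals $\lim\gamma_mx_m$ for some $x_m\to x$.*

(c) *If $\ell'$ is a tangent line at $r\ne p$ that meets $\ell$, then $\gamma_m\ell'\to\varphi(\ell)$.*

*Proof.* Let $x_m\to x$, and write $h_mx_m=[s_m:w_m:t_m]$ with $(s_m,w_m,t_m)\to(s,w,t)\neq0$. Then
$$\gamma_mx_m=g_m[\lambda_ms_m:w_m:t_m/\lambda_m]. \tag{2}$$
If $x\notin p^\perp$, then $s\ne0$ and the limit is $q$. The inverses are treated in the same way. This proves (a).

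In (b) we have $s=0$ and $w\ne0$, so all limits of (2) lie on $g\ell_+(w)=\varphi(\ell)$. The choices $s_m=c/\lambda_m$, with $c\in\mathbb C$, and $s_m=\lambda_m^{-1/2}$ give all its points.

For (c), take $x_m=\ell'\cap h_m^{-1}(e_-^\perp)$, which tends to the point $\ell'\cap\ell\neq p$. Then $s_m=0$, so $\gamma_mx_m\to g[0:w:0]$. Also $\gamma_mr\to q$ by (a). These two limits span $\varphi(\ell)$. ∎

By the Cartan decomposition, every sequence of distinct elements of $\Gamma$ has a contracting subsequence. Applying (a) to a point of the ball shows that its source and sink lie in $L$. It also shows that every point of $L$ is the source of a contracting sequence in $\Gamma$.

**Lemma 2.** *Points of $\Omega$ are related only to points of $L$. The set $\Omega$ is a domain and equals $Eq(\Gamma)$. Moreover,*
$$L\subset B\subset N\subset\Lambda_{Kul}\subset C .$$

*Proof.* Lemma 1(a) gives the first claim and $\Omega\subset Eq(\Gamma)$. Since $L\subset C$, it follows that $\Omega$ is a domain and $B\subset N\subset C$. The points of $L$ are cluster points of an orbit, so $L\subset B$. Thus points of $\Omega$ are related only to points of $B$, which gives $L_2\subset C$. The inclusion $N\subset\Lambda_{Kul}$ is part of (1).

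Finally, let $x\in p^\perp$ with $p\in L$, and take a contracting sequence in $\Gamma$ with source $p$. There are two sequences tending to $x$ whose images have different limits: use (b) if $x\ne p$, and use $\gamma_m^{-1}y$ for two points $y$ of the ball if $x=p$. So $x\notin Eq(\Gamma)$. ∎

For Theorem A it remains to prove $C\subset\Lambda_{Kul}$. If $n=1$ or $L=\varnothing$, then $C=L$ and we are done. In Sections 4 and 5 we assume $n\ge2$.

## 4. Proof of Theorem A when $|L|\ge2$

Let $\ell$ be a tangent line at $p$, and let $q\ne p$ be a null point. Since $p\notin q^\perp$, the line $\ell$ meets $q^\perp$ in a single point
$$\pi_\ell(q)\in\ell\setminus\{p\}.$$
The line $\ell_q$ through $q$ and $\pi_\ell(q)$ is the unique tangent line at $q$ that meets $\ell$. Both $\pi_\ell(q)$ and $\ell_q$ depend continuously on $(\ell,q)$ as long as $q\neq p$. We also set $\pi_\ell(p)=p$.

Let $\mathcal T$ be the space of tangent lines with base in $L$. Two lines of $\mathcal T$ are *neighbours* if they meet and have different bases. Write $O(\ell)$ for the closure of the orbit of $\ell$ in $\mathcal T$.

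**Lemma 3.** *Let $\ell'$ and $\ell''$ be neighbours of $\ell$, possibly equal. Then every point of $\ell$ is related to every point of $\ell''$, and $O(\ell')=O(\ell'')$.*

*Proof.* Let $p$ and $r$ be the bases of $\ell$ and $\ell''$. There is a loxodromic $\beta\in\Gamma$ whose repelling and attracting points $p',r'$ are as close to $p,r$ as we like. For non-elementary $\Gamma$ this is (F1). If $L=\{p,r\}$, the subgroup fixing both points is conjugate to an infinite discrete group of matrices $\operatorname{diag}(\lambda,u,\lambda^{-1})$, with $\lambda>0$ and $u$ unitary. One of these has $\lambda\neq1$.

Write $\beta=g\operatorname{diag}(\lambda,u,\lambda^{-1})g^{-1}$ with $\lambda>1$ and $u$ unitary. Choose $m_j\to\infty$ with $u^{m_j}\to I$. Then $(\beta^{m_j})$ is contracting with $h=g^{-1}$, so $\varphi(\mu)=\mu_{r'}$ for every tangent line $\mu$ at $p'$.

Take $\mu=(\ell')_{p'}$. By Lemma 1(b) and closedness of $\sim$, every point of $\mu$ is related to every point of $\mu_{r'}$. By Lemma 1(c), $\mu_{r'}\in O(\ell')$.

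As $(p',r')\to(p,r)$, we have $\mu\to\ell$ and $\mu_{r'}\to\ell''$. This gives the first claim and $\ell''\in O(\ell')$. By symmetry, $O(\ell')=O(\ell'')$. ∎

Let $O^*(\ell)$ be the common orbit closure of the neighbours of $\ell$. Call $\ell$ *returning* if $\ell\in O^*(\ell)$. By Lemma 3,
$$\text{if }\ell,\ell',\ell''\text{ are pairwise neighbours, then }\ell\text{ is returning,} \tag{3}$$
because $\ell$ and $\ell'$ are both neighbours of $\ell''$.

**Lemma 4.** *Let $\ell\in\mathcal T$.*

(a) *If $\ell$ is returning, then $\ell\subset N$ and every neighbour of $\ell$ is returning.*

(b) *If $\ell$ is not returning, then $\pi_\ell$ is a homeomorphism from $L$ onto $\ell\cap N$.*

*Proof.* Let $p$ be the base of $\ell$, and let $\ell'=\ell_q$ be a neighbour.

(a) Choose $\gamma_m\in\Gamma$ with $\gamma_m\ell'\to\ell$. Every point of $\ell$ is related to every point of $\ell'$, hence of $\gamma_m\ell'$, hence of $\ell$. So $\ell\subset N$.

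For large $m$, the lines $(\gamma_m\ell')_q$ and $\gamma_m\ell$ are both neighbours of $\gamma_m\ell'$, so $(\gamma_m\ell')_q\in O(\ell)$. In the limit, $\ell'\in O(\ell)=O^*(\ell')$.

(b) *The image lies in $N$.* We have $p\in N$. For $r\ne p$, the point $\pi_\ell(r)$ lies on both $\ell$ and $\ell_r$, so it is related to itself by Lemma 3.

*Injectivity.* Only $p$ maps to $p$. If $\pi_\ell(r)=\pi_\ell(r')$ for distinct $r,r'\in L\setminus\{p\}$, then $\ell,\ell_r,\ell_{r'}$ are pairwise neighbours. This is excluded by (3).

*Continuity.* This can fail only at $p$. Suppose $r_m\to p$ and $\pi_\ell(r_m)\to y\ne p$. Then the neighbours $\ell_{r_m}$ converge to the line through $p$ and $y$, which is $\ell$. So $\ell$ would be returning.

*Surjectivity.* Suppose $y\in\ell\cap N$ is not in the image. Then $y\notin L$, and $p$ is the only point of $L$ orthogonal to $y$. Take a contracting sequence in $\Gamma$ and points $y_m\to y$ with $\gamma_my_m\to y$. By Lemma 1(a), $y$ is orthogonal to both the source and the sink, so both equal $p$. By Lemma 1(b), $y\in\varphi(\ell)$, so $\varphi(\ell)=\ell$. By Lemma 1(c), $\gamma_m\ell'\to\ell$. So $\ell$ would be returning.

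Since $L$ is compact, $\pi_\ell$ is a homeomorphism. ∎

**Proof that $C\subset\Lambda_{Kul}$.** Suppose $x\in C\setminus\Lambda_{Kul}$. Choose $\ell\in\mathcal T$ through $x$, and a neighbour $\ell'$ of $\ell$. By (1) and Lemma 3, $x\notin N$ and $\ell'\subset N$. By Lemma 4(a), $\ell$ is not returning, and therefore neither is $\ell'$. By Lemma 4(b),
$$\pi_\ell\circ\pi_{\ell'}^{-1}:\ \ell'\longrightarrow\ell\setminus\{x\}$$
is a continuous injection of a 2-sphere into a plane. This contradicts (F2). ∎

## 5. Proof of Theorem A when $|L|=1$

We may assume $L=\{e_+\}$. Every $\gamma\in\Gamma$ fixes $e_+$ and is not loxodromic, so it has a unique lift to $U(1,n)$ fixing the vector $(1,0,0)$. On $e_+^\perp$ this lift acts by
$$\gamma(s,w,0)=(s+\langle w,b_\gamma\rangle,\ A_\gamma w,\ 0),\qquad A_\gamma\in U(n-1),\quad b_\gamma\in\mathbb C^{n-1}.$$
We have $b_{\gamma\eta}=A_\eta^{-1}b_\gamma+b_\eta$. So the maps $\xi\mapsto A_\gamma^{-1}\xi+b_\gamma$ define an isometric right action of $\Gamma$ on $\mathbb C^{n-1}$, and $(b_\gamma)$ is the orbit of $0$. Put
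$$Z=\{w\in\mathbb C^{n-1}:\ \langle w,b_\gamma\rangle\text{ is bounded on some infinite subset of }\Gamma\}.$$

The set $Z$ is real algebraic. Indeed, if $b_\gamma$ is bounded on an infinite subset of $\Gamma$, then $Z=\mathbb C^{n-1}$. Otherwise the isometric action is properly discontinuous. By (F3), the orbit $\{b_\gamma\}$ is then at finite Hausdorff distance from a real linear subspace $V$. Hence $w\in Z$ exactly when the real linear map $\langle w,\cdot\rangle:V\to\mathbb C$ is not injective, which is an algebraic condition.

**Case $Z\ne\mathbb C^{n-1}$.** Then $Z$ is closed and nowhere dense. Let $F=\{[s:w:0]:w\in Z\}$. By the formula above and Lemma 1(a), $F$ consists of $e_+$ and the points of $\mathbb P$ whose orbits do not converge to $e_+$. It is closed and invariant, so $B\subset F$.

Fix a contracting sequence in $\Gamma$. A dense set of tangent lines $\ell$ at $e_+$ satisfy $\ell\not\subset F$, and for these Lemma 1(b) gives $\varphi(\ell)\subset L_2$. Taking closures, $e_+^\perp\subset L_2$.

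**Case $Z=\mathbb C^{n-1}$.** Given $w\ne0$, choose distinct $\gamma_m$ with $A_{\gamma_m}\to A$ and $\langle w,b_{\gamma_m}\rangle\to c$. Then $\gamma_m[s:w:0]\to[s+c:Aw:0]$ for every $s$, so $\ell_+(Aw)\subset B$. Hence $B$ contains the lines
$$\gamma_m^{-1}\ell_+(Aw)=\ell_+(A_{\gamma_m}^{-1}Aw)$$
and their limit $\ell_+(w)$. Thus $e_+^\perp\subset B$.

This completes the proof of Theorem A. ∎

## 6. When $\Omega$ is the largest domain

From now on $\Gamma$ is non-elementary.

**Lemma 5.** *If $N=C$, then $\Omega$ is the largest domain. Otherwise $\Omega$ is not maximal.*

*Proof.* No domain meets $N$, which gives the first claim. A point of $C\setminus N$ has an open neighbourhood $W$ that meets $\gamma W$ for only finitely many $\gamma$. Then $\Gamma W$ is a domain. So is $\Omega\cup\Gamma W$, because points of $\Omega$ are related only to points of $L\subset N$. ∎

**Proof of Theorem B(2).** By Section 2, $N\ne C$, so $\Omega$ is not maximal.

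Choose distinct $p,q\in L$ and a point $r\in S^2\setminus L$. Let $a,b$ be a basis of the orthogonal complement of $p,q$ in $\mathbb R^{1,3}$. The lines joining $[a+ib:0]$ to $p$ and to $q$ are neighbours. They meet $r^\perp$ in points $x=[a+ib+cp:0]$ and $y=[a+ib+c'q:0]$. Both points lie in $D$ and have $r$ as one of their two null lines, so $x,y\in U_+\cup U_-$. By Lemma 3, $x\sim y$. Hence no domain contains both $U_+$ and $U_-$. ∎

For B(1) we use two further classical facts.

- **(F4)** A compact group of real matrices is real algebraic [OV, Chapter 3].
- **(F5)** A closed connected subgroup of $PU(1,n)$ fixing no point of the closed ball preserves a totally geodesic real or complex hyperbolic subspace $X$ and acts transitively on $\partial X$ [CG, §§2.5 and 4.4].

View the boundary of the ball as $S^{2n-1}\subset\mathbb R^{2n}$, and let $Y$ be the real Zariski closure of $L$.

**Lemma 6.** *$Y=\partial X$ for a totally geodesic real or complex hyperbolic subspace $X$.*

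*Proof.* The stabilizer of $Y$ is a real algebraic group containing $\Gamma$. So its identity component $G$ contains a finite-index subgroup of $\Gamma$. By (F1), $G$ contains two loxodromic elements with no common fixed point in the closed ball. Let $X$ be given by (F5). The finite-index subgroup has limit set $L$, so $L\subset\partial X$ and hence $Y\subset\partial X$. Transitivity gives equality. ∎

For a null vector $p$, let $E_p$ be the positive definite Hermitian space $p^\perp/\mathbb Cp$. Its projectivization is the space of tangent lines at $p$. The move $\ell\mapsto\ell_q$ is induced by the unitary map
$$E_p\to E_q,\qquad v\mapsto v-\frac{\langle v,q\rangle}{\langle p,q\rangle}\,p . \tag{4}$$

Fix $p\in L$. A closed walk $p=p_0,p_1,\dots,p_m=p$ through null points, with consecutive points distinct, thus has a *holonomy* in $U(E_p)$. The holonomies of closed walks of even length in $L$ form a group. Let $H$ be its closure. The closure $H^-$ of the holonomies of closed walks of odd length in $L$ is a coset of $H$.

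By Lemma 3, two lines of $\mathcal T$ that are two moves apart have the same orbit closure. Therefore
$$H^-\ell\subset O^*(\ell)\quad\text{for every tangent line }\ell\text{ at }p. \tag{5}$$

**Lemma 7.** *For distinct $q,r\in Y\setminus\{p\}$, the holonomy $\sigma(q,r)$ of the walk $p,q,r,p$ lies in $H^-$.*

*Proof.* By (4), $\sigma$ is a real rational map, regular wherever $p,q,r$ are distinct. It sends such pairs in $L\times L$ into $H^-$, which is algebraic by (F4). The claim follows because $L\times L$ is Zariski dense in $Y\times Y$. ∎

**Proof of Theorem B(1).** Suppose $N\ne C$. Then $n\ge2$, and some $\ell\in\mathcal T$, with base $p$ say, is not contained in $N$. It is not returning. Any two lines in a projective plane meet, so (3) forces $n\ge3$.

The map $\pi_\ell$ is injective on $Y\setminus\{p\}$. Indeed, if $\pi_\ell(q)=\pi_\ell(r)$ with $q\ne r$, then $\sigma(q,r)$ fixes $\ell$. By Lemma 7 and (5), $\ell$ would be returning.

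Write $Y=\partial X$ as in Lemma 6. If $X$ were complex, $Y$ would contain a circle through $p$ lying in a complex projective line. Away from $p$, the map $\pi_\ell$ is constant on such a circle. So $X$ is real, of dimension $k$ say.

Now $\pi_\ell$ injects $Y\setminus\{p\}\cong\mathbb R^{k-1}$ continuously into $\ell\setminus\{p\}\cong\mathbb R^2$, so $k\le3$ by (F2). Hence $L$ lies in a real 2-sphere. It is not the whole sphere, by (F2), since it is homeomorphic to $\ell\cap N\ne\ell$. ∎

### The remaining groups

Suppose $n\ge3$ and $L$ is a proper subset of a real 2-sphere. Then $X$ is real, of dimension $k\in\{2,3\}$, and $\Gamma$ preserves it. After conjugation,
$$\mathbb C^{n+1}=(\mathbb R^{1,k}\otimes\mathbb C)\oplus\mathbb C^{n-k},$$
and each $\gamma\in\Gamma$ has a unique lift $(g_\gamma,u_\gamma)\in O(1,k)\times U(n-k)$ with $g_\gamma$ preserving the future cone. Let $M\subset\{\pm1\}\times U(n-k)$ be the closure of the group of pairs $(\det g_\gamma,u_\gamma)$.

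**Proposition 8.** *In this situation, $\Omega$ is the largest domain if and only if for every $\xi\in\mathbb C^{n-k}$ there is $(\varepsilon,u)\in M$ with*

- *$u\xi=-\varepsilon\xi$, when $k=2$;*
- *$\varepsilon=-1$ and $u\xi=\pm\xi$, when $k=3$.*

*Proof.* By (F2), $L$ is not homeomorphic to $S^2$. So by Lemmas 4 and 5, $\Omega$ is the largest domain exactly when every line of $\mathcal T$ is returning.

For $p\in Y$ we have $E_p=(F_p\otimes\mathbb C)\oplus\mathbb C^{n-k}$, where $F_p=p^\perp/\mathbb Rp$ is computed in $\mathbb R^{1,k}$. Call a basis $e$ of $F_p$ positive if $\det(e,p,q)>0$, where $p,q$ are independent future null vectors. This does not depend on $q$. A move (4) reverses this orientation and is the identity on $\mathbb C^{n-k}$. An element $\gamma$ multiplies the orientation by $\det g_\gamma$.

Fix $p\in L$. Then $H\subset SO(F_p)\times\{I\}$, and in fact equality holds. This is trivial for $k=2$. For $k=3$, $\sigma(q,r)$ is the reflection of $F_p$ fixing the direction orthogonal to $p,q,r$. Every reflection arises in this way, so $H$ is all of $SO(2)$ by Lemma 7.

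Let $\ell$ be a tangent line at $p$. We claim that the lines at $p$ in $O^*(\ell)$ are exactly
$$(A,u)\ell,\qquad A\in O(F_p),\quad (-\det A,u)\in M. \tag{6}$$
To obtain these lines, apply an element $\gamma$ to $\ell$, return to $p$ by an odd walk in $L$, apply $H$, and take limits. Conversely, suppose $\gamma_m\ell_q$ converges to a line at $p$. A subsequence of the isometries $E_p\to E_q\to E_{\gamma_mq}$ then converges to a map $(A,u)$ as in (6). This proves the claim.

So $\ell=[v:\xi]$ is returning exactly when $(v,\xi)$ is an eigenvector of some $(A,u)$ in (6). Write $\varepsilon=-\det A$. If $k=2$, then $A=-\varepsilon$, and taking $v\ne0$ gives the stated condition. If $k=3$, take $v=(1,2i)$ in an orthonormal basis of $F_p$. The only elements of $O(2)$ with this eigenvector are $\pm I$, which gives the stated condition. In both cases $A$ is scalar, so the condition also suffices for every $v$. ∎
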